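# Polynomial-time computation of contraction fixed points for unknown analytic, positively curved norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute an $\epsilon$-approximate fixed point of a map $f:\mathbb R^d\to\mathbb R^d$ that is nonexpansive in an *unknown* norm, provided that the unit sphere of the norm is real-analytic and positively curved. The algorithm is randomized and runs in time $\mathrm{poly}(d,K,\log(1/\epsilon))$, where $K$ quantifies these two properties. It only evaluates $f$. Earlier algorithms with this dependence on $d$ and $\epsilon$ need an $\ell_p$-norm or a known low-dimensional family of norms, whereas our class is dense among all norms. The main tool is a preconditioner built from resolvents of sampled Jacobians. However ill-conditioned it becomes, the unknown norm stays smooth in the coordinates that it defines.

## 1 Introduction

A map $f:\mathbb R^d\to\mathbb R^d$ is *nonexpansive* under a norm $\|\cdot\|$ if $\|f(x)-f(y)\|\le\|x-y\|$ for all $x,y$. It is a *contraction* if this holds with a factor smaller than one on the right. The associated computational task is to find an *$\epsilon$-approximate fixed point*, meaning a point with $\|x-f(x)\|\le\epsilon$.

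The classical iterations [Ban22, Hal67, SS17] work in every norm and need not be told which norm it is. Their cost, however, is polynomial in $1/\epsilon$, or in the inverse distance of the contraction factor from one. One would like a cost polynomial in $d$ and $\log(1/\epsilon)$. For general metrics the problem is CLS-complete [DTZ18], so attention has turned to norms.

The $\ell_p$-norms are now well understood. The ellipsoid method handles $p=2$ [STW93], and polynomial query bounds hold for all $p$ [CLY25, HLSW25]. Polynomial time was obtained for even $p$ by Daskalakis, Farina and Zhang [DFZ26], for $p=\infty$ by OpenAI [Ope26] (see also [SF26, Fea26]), and for every fixed finite $p$ on the cube by Fan and Kim [FK26]. The algorithms for $p\ne2$ all use the explicit form of the norm.

Much less is known when the norm is not given. Anagnostides et al. [A+26] solved the case of an unknown inner-product norm. The method of [DFZ26] handles unknown potentials from a known linear space, in time polynomial in the dimension of that space. For norms of the form $\|Ax\|_p$ this dimension is $d^{O(p)}$. The algorithm of [FK26] tolerates an unknown exponent in a bounded range. Outside such parametric families, we know of no $\mathrm{poly}(d,\log(1/\epsilon))$ bound for an unknown norm, even on the number of queries.

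### 1.1 Main result and technical overview

We show that regularity of the norm is enough. Informally, a norm is *$K$-regular* if its square is strongly convex and is analytic at scale $1/K$ around every unit vector (Definition 2.1).

**Theorem 1.1** (informal version of Theorem 4.3). *Suppose that $f$ is nonexpansive under some $K$-regular norm and has a fixed point of norm at most $R$. Then an $\epsilon$-approximate fixed point can be found in randomized time $\mathrm{poly}(d,K,\log(R/\epsilon))$, with no access to the norm.*

We sketch the proof. Let $G$ be the gradient of $\frac12\|\cdot\|^2$, let $F=\mathrm{id}-f$, and let $x^*$ be a fixed point. Every evaluation of $F$ gives an inequality
$$\langle G(x-x^*),F(x)\rangle\ge0.$$
Suppose that our current point is at distance about $1$ from $x^*$, and that we want a better point in a ball of radius $\rho=1/\mathrm{poly}$ around it. On this ball, $G(\cdot-x^*)$ is close to a polynomial of constant degree. Unknown polynomials of constant degree can be handled by the expected fixed points of [DFZ26].

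The obstacle is accuracy. The Taylor error is only inverse-polynomial, while the useful component of $F$ may be exponentially smaller than its other components. Preconditioning can even out the components of $F$. But a preconditioner with exponential condition number will in general magnify the Taylor error by an exponential factor.

We overcome this with a special class of preconditioners, which we call *frames*. A frame is assembled from *accretive* matrices, those with $\langle G(v),Av\rangle\ge0$ for all $v$. We can find such matrices without knowing $G$, because every averaged Jacobian of $F$ is accretive. The proof has three parts.

1. **The norm stays bounded in every frame.** In the coordinates of a frame, $G$ is polynomially bounded (Lemma 3.3). The bound does not deteriorate as matrices are added.
2. **Bounded implies smooth.** By analyticity and Bernstein's inequality for polynomials, the low-order derivatives of $G$ are polynomially bounded in the same coordinates (Lemma 3.4). A Taylor polynomial of degree four is therefore accurate in every frame.
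3. **Either we move or the frame improves.** An expected fixed point yields either a point closer to $x^*$, or a point $x$ where the Jacobian is large but has range almost orthogonal to $G(x-x^*)$. Adding that Jacobian to the frame doubles a determinant (Lemma 3.6), which can happen only polynomially many times.

### 1.2 Scope of the result

Up to scaling and a choice of basis, every norm is within a factor $1+\alpha$ of a $\mathrm{poly}(d,1/\alpha)$-regular norm. The class also contains norms built from arbitrary convex forms of degree $p$, with $K$ polynomial in $p$ (Proposition 5.1).

We do not solve the problem for all norms. In particular, the $\ell_p$-norms with $p\neq2$ are not regular, so Theorem 1.1 complements the results above and does not subsume them.

## 2 Preliminaries

### 2.1 Notation and computational model

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{\rm op}$ for the Euclidean operator norm of a linear or multilinear map. The symbol $\|\cdot\|$ is reserved for the unknown norm. For a positive semidefinite matrix $P$, let $|v|_P=\langle v,Pv\rangle^{1/2}$.

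Arithmetic operations, square roots, comparisons, uniform samples from $[0,1]$, and evaluations of $f$ are exact and have unit cost. We do not analyze bit complexity.

We use one classical fact about polynomials.

> **(B)** If a polynomial of degree at most $n$ is bounded by $1$ on $[-1,1]$, then its $j$th coefficient is at most $e\,n^j$ in absolute value.

Indeed, Bernstein's ellipse inequality bounds the polynomial by $(1/n+\sqrt{1+1/n^2})^n\le e$ on the complex disc of radius $1/n$, and Cauchy's estimate applies.

### 2.2 Regular norms and accretive operators

Let $Q=\frac12\|\cdot\|^2$ and $G=\nabla Q$.

**Definition 2.1.** A norm is *$K$-regular*, for $K\geq1$, if $Q$ is smooth away from the origin and, whenever $|v|=1$,
$$\nabla^2Q(v)\succeq I\qquad\text{and}\qquad\|D^jG(v)\|_{\rm op}\le j!\,K^j\quad\text{for all }j\ge1.$$

Fix such a norm. Then $G$ is homogeneous of degree one and $K$-Lipschitz, and $Q$ is $1$-strongly convex. The conjugate $Q^*$, which is half the squared dual norm, is $(1/K)$-strongly convex and satisfies $\nabla Q^*(G(v))=v$. The dual norm of $G(v)$ equals $\|v\|$. Since $G(v)=\nabla^2Q(v)v$, we also have
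$$\max\{|v|^2,\ |G(v)|^2/K\}\le\langle G(v),v\rangle=\|v\|^2\le K|v|^2.\tag{1}$$

We will solve the following problem. We are given $\gamma\in(0,1]$ and an oracle for a map $F$ that has a zero $x^*$ and satisfies
$$\langle G(x-y),F(x)-F(y)\rangle\ge\gamma\|x-y\|^2,\qquad|F(x)-F(y)|\le3\sqrt K\,|x-y|.\tag{2}$$
The goal is to approximate $x^*$.

**Fact 2.2.** *Let $f$ be nonexpansive with a fixed point of norm at most $R\ge\epsilon$, and set $\gamma=\epsilon/(4R)$. Then $F(x)=(1+\gamma)x-f(x)$ satisfies (2) and has a zero with $\|x^*\|\le2R$. Every $x$ with $\|x-x^*\|\le\epsilon/4$ is an $\epsilon$-approximate fixed point of $f$.*

*Proof.* Property (2) follows from (1) and $\langle G(x-y),f(x)-f(y)\rangle\le\|x-y\|^2$. The zero $x^*$ is the fixed point of the contraction $f/(1+\gamma)$. If $x^\dagger$ is the promised fixed point, then $(1+\gamma)\|x^*-x^\dagger\|\le\|x^*-x^\dagger\|+\gamma R$, so $\|x^*\|\le2R$. Finally, $\|x-f(x)\|\le\gamma\|x^*\|+2\|x-x^*\|\le\epsilon$. ∎

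**Parameters.** Let $n_0$ be a sufficiently large absolute constant. Set $\rho=(2dKL)^{-n_0}$, where $L$ is the least positive integer with
$$2^L\ge2^d\rho^{-2}/\gamma.$$
Thus $L=O(d+\log(K/\gamma))$. Also set
$$C_0=162\,dKL^2,\qquad T=2dL,\qquad\omega=\frac1{10^4\,TLC_0^4}.$$

The letters $C,C_1,C_2,C_3$ denote quantities bounded by polynomials in $d,K,L$ that *do not depend on $n_0$*. We write $a\lesssim b$ for $a\le Cb$. Only finitely many such polynomials occur, so we may assume $C\rho^{1/4}\le1/100$ for each of them.

### 2.3 Expected fixed points

A map $\Gamma$ is *monotone* on $\mathcal X$ if $\langle\Gamma(x)-\Gamma(y),x-y\rangle\ge0$ for all $x,y\in\mathcal X$. The next statement is [DFZ26, Theorem 3.3] with the monomials of degree at most four as features. Its proof uses the ellipsoid-against-hope method [PR08, FP24].

**Theorem 2.3** ([DFZ26]). *Let $\mathcal X=\{x:|x-c|\le\rho\}$, and let $g:\mathcal X\to\mathcal X$ be any map, not necessarily continuous, given by an oracle. In time $\mathrm{poly}(d,L,\log(1/\eta))$ one can compute a distribution $\mu$ on $O(d^5)$ points of $\mathcal X$ such that*
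$$\mathbb E_{x\sim\mu}\langle\Gamma(x),x-g(x)\rangle\le\eta$$
*for every $\Gamma$ that is monotone on $\mathcal X$ and is a polynomial in $x-c$ of degree at most four, with coefficients bounded by $2^L$.*

## 3 Frames

### 3.1 Definition and boundedness

Call a matrix $A$ *admissible* if it is accretive and $\|A\|_{\rm op}\le2^L$. Let $\Lambda=\{1,\frac12,\dots,2^{-L}\}$. For $\lambda\in\Lambda$, define the resolvent and the Yosida approximation
$$J_\lambda=(I+\lambda A)^{-1},\qquad Y_\lambda=AJ_\lambda=(I-J_\lambda)/\lambda.$$
Accretivity gives $\|v\|^2\le\langle G(v),v+\lambda Av\rangle\le\|v\|\,\|v+\lambda Av\|$. Hence $J_\lambda$ exists and is nonexpansive under $\|\cdot\|$, and $\|Y_\lambda\|_{\rm op}\le2^L\sqrt K$. Put
$$S_A=\sum_{\lambda\in\Lambda}Y_\lambda,\qquad P_A=\sum_{\lambda\in\Lambda}\lambda Y_\lambda^\top Y_\lambda,\qquad P_A^*=\sum_{\lambda\in\Lambda}\lambda Y_\lambda Y_\lambda^\top.$$
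The last two are discrete versions of the square functions used to study square roots of accretive operators in Hilbert space [Kat61, McI86].

**Lemma 3.1.** *Let $A$ be admissible, $\lambda\in\Lambda$, and $v,\phi\in\mathbb R^d$. Then*

1. $\langle G(v),Y_\lambda v\rangle\ge\frac\lambda2\max\{|Y_\lambda v|^2,\ |Y_\lambda^\top G(v)|^2/K\}$;
2. $|\langle\phi,Zv\rangle|\le(|\phi|+3|\phi|_{P_A^*})\,|v|_{P_A}$ *for $Z=Y_\lambda$ and for $Z=A$.*

*Proof.* Nonexpansiveness of $J_\lambda$ and strong convexity give
$$Q(v)\ge Q(v-\lambda Y_\lambda v)\ge Q(v)-\lambda\langle G(v),Y_\lambda v\rangle+\tfrac{\lambda^2}2|Y_\lambda v|^2.$$
The transpose $J_\lambda^\top$ is nonexpansive in the dual norm. The same computation for $Q^*$ at the point $G(v)$ gives the other half of part 1.

For part 2, telescope the identity $Y_\tau-Y_{2\tau}=\tau Y_\tau Y_{2\tau}$ to obtain
$$Y_\lambda=Y_1+\sum_{\tau\in\Lambda,\ \lambda\le\tau<1}\tau Y_\tau Y_{2\tau}.$$
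By Cauchy–Schwarz, $|\langle\phi,Y_\lambda v\rangle|\le(|\phi|+|\phi|_{P_A^*})|v|_{P_A}$. For $\lambda=2^{-L}$ we have $A-Y_\lambda=\lambda Y_\lambda(I+\lambda A)Y_\lambda$ and $\|I+\lambda A\|_{\rm op}\le2$. Passing from $Y_\lambda$ to $A$ therefore adds at most $2|\phi|_{P_A^*}|v|_{P_A}$. ∎

**Definition 3.2.** The *frame* of admissible matrices $A_1,\dots,A_t$, where $0\le t\le T$, is the pair
$$P=I+\omega\sum_iP_{A_i},\qquad S=I+\omega\sum_iS_{A_i}.$$
Its *pairing* is $[u,v]=\langle G(u),Sv\rangle$, which is linear in $v$ and homogeneous in $u$.

The algorithm can compute $P$ and $S$. The pairing appears only in the analysis. By the choice of $\omega$,
$$I\preceq P\preceq4^LI,\qquad\|S\|_{\rm op}\le2^{L-1}.\tag{3}$$

**Lemma 3.3.** *In every frame, for all $u,v$ and all $i\le t$,*
$$[v,v]\ge\tfrac12|v|_P^2,\qquad|[u,v]|\le C_0|u|_P|v|_P,\qquad\omega|\langle G(u),A_iv\rangle|\le C_0|u|_P|v|_P.$$
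*Moreover, $S$ is invertible and $|S^{-1}v|_P\le2K|v|$.*

*Proof.* Let $P^*=I+\omega\sum_iP_{A_i}^*$. Summing Lemma 3.1(1) and using (1) gives
$$[v,v]\ge\tfrac12\max\{|v|_P^2,\ |G(v)|_{P^*}^2/K\}.\tag{4}$$
By Cauchy–Schwarz and $\omega T\le1$,
$$\omega\sum_i(|\phi|+3|\phi|_{P^*_{A_i}})|v|_{P_{A_i}}\le4|\phi|_{P^*}|v|_P.$$
Lemma 3.1(2) now shows that both $|\langle\phi,Sv\rangle|$ and $\omega|\langle\phi,A_iv\rangle|$ are at most $9L|\phi|_{P^*}|v|_P$.

Taking $\phi=G(v)$ and comparing with (4), we get $|G(v)|_{P^*}\le18KL|v|_P$ for all $v$. Taking $\phi=G(u)$ then gives the two upper bounds.

Invertibility of $S$ follows from (4). For $y=S^{-1}v$ we have $\frac12|y|_P^2\le\langle G(y),v\rangle\le K|y|_P|v|$. ∎

### 3.2 Smoothness

**Lemma 3.4.** *Fix a frame and vectors $u\ne0$, $w$, $y$. Let $a_j$ be the $j$th Taylor coefficient of $\psi(t)=[u+tw,y]$ at $t=0$. With $C_1=30KLC_0$, for all $j\ge1$,*
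$$|a_j|\le C_1\frac{|u|_P}{|u|}\,|w|_P\,|y|_P\left(\frac{C_1|w|}{|u|}\right)^{j-1}.$$
*The Taylor series converges to $\psi(t)$ when $|tw|\le|u|/(4K)$.*

*Proof.* By homogeneity, assume $|u|=|y|_P=1$ and $|w|=1/(4K)$. For $|t|\le1$ and $j\geq1$, regularity and (3) give the crude bound
$$|\psi^{(j)}(t)|/j!\le|Sy|\,K^j|w|^j\,|u+tw|^{1-j}\le2^L3^{-j}.$$
This proves convergence. It also shows that $|a_j|\le1$ for $j>L$, and that the Taylor polynomial of degree $L$ is within $1$ of $\psi$ on $[-1,1]$.

Put $m_0=5KC_0|u|_P|w|_P\ge1$. By Lemma 3.3, $|\psi|\le C_0(|u|_P+|w|_P)\le m_0$ on $[-1,1]$. So that Taylor polynomial is bounded by $2m_0$ there. By (B), $|a_j|\le6m_0L^j$ for all $j$. Since $L=4KL|w|\le C_1|w|$, the claim follows. ∎

Call $u$ *tame* if $C_0^{-4}\le|u|\le|u|_P\le C_0^4$. Let $G_{u,k}(w)$ be the Taylor polynomial of degree $k\le4$ of $w\mapsto G(u+w)$. Summing the tail of the series, we obtain, for tame $u$ and $|w|\le|u|/(2C_1)$,
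$$|\langle G(u+w)-G_{u,k}(w),Sy\rangle|\lesssim|w|^k\,|w|_P\,|y|_P.\tag{5}$$

Write $H_u[w,y]=\langle\nabla^2Q(u)w,Sy\rangle$ for the first-order term. For tame $u$, Lemma 3.4 gives $|H_u[w,y]|\lesssim|w|_P|y|_P$. This bilinear form is also nondegenerate, in a way that the algorithm can use.

**Lemma 3.5.** *There is $C_2$ such that, in every frame, the matrix $\Theta=I+C_2S^{-1}$ is invertible and satisfies*
$$|\Theta w|_P\lesssim|w|_P,\qquad H_u[w,\Theta w]\ge\tfrac14|w|_P^2$$
*for all $w$ and all tame $u$.*

*Proof.* Invertibility follows from $[w,\Theta w]>0$ for $w\neq0$, and the first bound follows from Lemma 3.3. For the second, let $|w|_P=1$ and note that
$$H_u[w,\Theta w]\ge H_u[w,w]+C_2|w|^2.$$
Set $s=100C_0^5$. By Lemma 3.3,
$$s\,[u+sw,w]=[u+sw,u+sw]-[u+sw,u]\ge0.47s^2,\qquad|[u,w]|\le0.01s.$$
By (5) with $k=1$, there is $\theta\gtrsim1$ such that $|w|\le\theta$ implies
$$\big|[u+sw,w]-[u,w]-sH_u[w,w]\big|\le0.1s.$$
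In that case $H_u[w,w]\ge\frac14$. If instead $|w|>\theta$, we use $|H_u[w,w]|\lesssim1$ and take $C_2$ large enough. ∎

### 3.3 Refinement

For a matrix $B$, let $\|B\|_P$ be its operator norm with respect to $|\cdot|_P$. The next lemma says when a frame can be enlarged substantially while a given vector stays short.

**Lemma 3.6.** *Let $(P,S)$ be the frame of fewer than $T$ matrices, and let $|u|_P\le21C_0$. Suppose that a matrix $B$ satisfies, for all $v$,*
$$\|B\|_P\gtrsim1,\qquad[v,Bv]\ge-\rho|v|_P^2,\qquad\|SB\|_{\rm op}\lesssim2^d/\gamma,\tag{6}$$
$$|[u,Bv]|\lesssim\sqrt\rho\,|v|_P.\tag{7}$$
*Then $A=S(I+\rho^{-1/4}B)$ is admissible, $\omega|u|_{P_A}^2\le1/T$, and $\det(P+\omega P_A)>2\det P$.*

*Proof.* Lemma 3.3 and the hypotheses give, for all $v$,
$$\langle G(v),Av\rangle\ge\tfrac14|v|_P^2,\qquad|\langle G(u),Av\rangle|\le22C_0^2|v|_P.$$
Also $\|A\|_{\rm op}\le2^{L-1}+C\rho^{-1/4}2^d/\gamma\le2^L$. So $A$ is admissible.

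Since $G$ is monotone and $u-J_\lambda u=\lambda AJ_\lambda u$,
$$\tfrac14|J_\lambda u|_P^2\le\langle G(J_\lambda u),AJ_\lambda u\rangle\le\langle G(u),AJ_\lambda u\rangle\le22C_0^2|J_\lambda u|_P.$$
It follows that $\langle G(u),Y_\lambda u\rangle\le4(22C_0^2)^2$. By Lemma 3.1(1),
$$|u|_{P_A}^2\le8(L+1)(22C_0^2)^2\le1/(\omega T).$$

Let $P'=P+\omega P_A$, and suppose that $P'\preceq2P$. Given $v$, set $y=S^{-1}Av$. Apply Lemma 3.3 first to the old frame and then to the enlarged one:
$$\tfrac12|y|_P^2\le\langle G(y),Av\rangle\le\frac{C_0}\omega|y|_{P'}|v|_{P'}\le\frac{2C_0}\omega|y|_P|v|_P.$$
Hence $\|I+\rho^{-1/4}B\|_P\le4C_0/\omega\lesssim1$, contradicting $\|B\|_P\gtrsim1$. So $P^{-1}P'$ has an eigenvalue greater than $2$. All its other eigenvalues are at least $1$. ∎

## 4 The descent step and main result

Throughout this section, $F$ satisfies (2). Given a frame, let $\Phi=S^{-1}F$. Then
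$$[x-y,\Phi(x)-\Phi(y)]\ge0,\qquad[x-x^*,\Phi(x)]\ge\gamma\|x-x^*\|^2.\tag{8}$$

### 4.1 Probing a point

We describe a procedure that examines $\Phi$ near a point $x$. It finds either a vector whose pairing with $x-x^*$ is positive by a definite margin, or a matrix satisfying (6). The first outcome comes from an extragradient step [Kor76]. Such steps were used to obtain strict cutting planes in [AFSZ26].

Set
$$r=\rho^3,\qquad\sigma=r/C_3,\qquad h=\rho^2\sigma,\qquad N=\lceil\rho^{-10}\rceil,$$
where $C_3$ is fixed in the proof of Lemma 4.1.

Cholesky factorization with complete pivoting gives, after a permutation of coordinates, $P=U^\top\Delta U$. Here $\Delta$ is diagonal and $U$ is unit upper triangular with entries in $[-1,1]$. The columns $e_1,\dots,e_d$ of $U^{-1}\Delta^{-1/2}$ form a $P$-orthonormal basis. The columns of $U^{-1}$ have length at most $2^d$, so
$$\sum_j|v_j|\,|e_j|\le d^22^d|v|\qquad\text{whenever }v=\sum_jv_je_j.\tag{9}$$
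Let $\bar e$ be a basis vector of greatest Euclidean length.

Let $\xi=\frac\sigma{2\sqrt d}\sum_j(\zeta_j+\zeta_j')e_j$, where all $\zeta_j,\zeta'_j$ are independent and uniform on $[-1,1]$. Then $|\xi|_P\le\sigma$. Averaging a bounded function over a cube makes it Lipschitz, and averaging again makes its derivative Lipschitz. Therefore, if $g$ is measurable with $|g|\le1$ and $X_0$ is independent of $\xi$, the function $\bar g(t)=\mathbb E\,g(X_0+\xi+t)$ satisfies
$$|\bar g(t)-\bar g(0)-D\bar g(0)t|\lesssim|t|_P^2/\sigma^2.\tag{10}$$

**Procedure Probe$(x)$.** Start with $y=x$. Steps 2, 3 and 5 each draw $N$ fresh samples.

1. Begin an *attempt* by setting $M=|\Phi(y)|_P$. If any evaluation during the attempt gives $|\Phi(y')|_P>2M$, set $y\gets y'$ and begin a new attempt.
2. Let $v=\Phi(y)/M\pm\bar e/(20C_0)$, with the sign that maximizes $|v|$. Let $p=y+rv$, and let $a_p$ be the average of $\Phi(p+\xi)$.
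3. Let $w=\Theta^{-1}a_p/|\Theta^{-1}a_p|_P$ and $q=x-rw$. Let $a_q$ be the average of $\Phi(q+\xi)$.
4. If $|a_p-a_q|_P\le M/C_3$, declare $x$ *flat* and return $z=a_q/M$.
5. Otherwise declare $x$ *steep*. Sample $X=p+\tau(q-p)+\xi$, with $\tau$ uniform on $[0,1]$. Return the average $z$ of $\Phi(X)/M$. Also return the matrix $B$ for which $Be_j$ is the average of $\frac r{Mh}\big(\Phi(X+he_j)-\Phi(X)\big)$.

In both cases $|z|_P\le2$.

**Lemma 4.1.** *Suppose that $u=x-x^*$ satisfies $1/(8\sqrt K)\le|u|\le3/2$ and $|u|_P\le21C_0$. Then Probe$(x)$ makes at most $L$ attempts. With probability at least $1-e^{-1/\rho}$:*

1. *If $x$ is flat, then $[u,z]\gtrsim r$.*
2. *If $x$ is steep, then $[u,z]\ge-Cr$ and $B$ satisfies (6). If in addition $[u,z]\le\rho$, then $B$ satisfies (7).*

*Proof.* During the first $L$ attempts, all evaluation points are within $P$-distance $3Lr$ of $x$. At such points, Lemma 3.3 gives $|\Phi|_P\le2K|F|\lesssim1$. Initially $M\gtrsim\gamma$, by (8) and Lemma 3.3. Each new attempt more than doubles $M$, so there are at most $L$ attempts. We analyze the last one, in which every observed value has $P$-norm at most $2M$.

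*The mean $a_p$ is large.* We have $|\bar e|\ge|u|/(\sqrt d\,|u|_P)$, $|v|\ge|\bar e|/(20C_0)$ and $0.95\le|v|_P\le1.05$. So $v$ is tame. By Lemma 3.3,
$$[v,\Phi(y)/M]\ge\tfrac12|v|_P^2-\tfrac1{20}|v|_P\ge\tfrac13.$$
Since $p+\xi-y=r(v+\xi/r)$, inequality (8) gives $[v+\xi/r,\Phi(p+\xi)-\Phi(y)]\ge0$. Now (5) with $k=0$ yields
$$[v,\Phi(p+\xi)]\ge M/3-CM/C_3\ge M/4$$
for large enough $C_3$. Hence $|a_p|_P\ge M/(5C_0)$.

*The flat case.* Lemma 3.5 gives $H_u[w,a_p]\ge\frac14|\Theta^{-1}a_p|_P\gtrsim M$. Replacing $a_p$ by $a_q$ changes the left side by at most $CM/C_3$. Applying (8) and (5) to each sample near $q$ gives $[u-rw,a_q]\ge-C\sigma M$. By (5) with $k=1$,
$$[u,a_q]\ge rH_u[w,a_p]-CM(r/C_3+r^2).$$
None of the constants so far depends on $C_3$. We fix $C_3$ large enough that the right side is $\gtrsim rM$. This proves part 1.

*The steep case: sampling.* Call a point *bad* if $|\Phi|_P>2M$ there. Let $\Phi_M$ equal $0$ at bad points and $\Phi$ elsewhere, and put
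$$\Psi(t)=\mathbb E\,\Phi_M(X+t)/M,\qquad\pi(t)=\Pr[X+t\text{ is bad}].$$
Condition on the past before each batch of samples. By Hoeffding's inequality and a union bound over attempts, both of the following hold except with probability $e^{-1/\rho}$:

- Every empirical mean of $\Phi_M/M$ is within $\rho^4$ of its expectation, in each coordinate of the basis $(e_j)$.
- If $\pi(0)>\rho^4$, then some sample of $X$ is bad.

Assume both. The last attempt saw no bad point, so its averages of $\Phi$ are averages of $\Phi_M$, and $\pi(0)\le\rho^4$. With $B_0=rD\Psi(0)$, estimate (10) gives
$$\|B-B_0\|_P\lesssim r\left(\rho^4/h+h/\sigma^2\right)\lesssim\rho^2.\tag{11}$$

*Proof of (6).* Integrating along the segment from $p$ to $q$,
$$D\Psi(0)(q-p)=\big(\mathbb E\,\Phi_M(q+\xi)-\mathbb E\,\Phi_M(p+\xi)\big)/M.$$
The right side has $P$-norm at least $1/(2C_3)$, while $|q-p|_P\lesssim r$. Thus $\|B_0\|_P\gtrsim1$, and (11) gives the first bound.

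Let $|v'|_P=1$. Applying (10) at $\pm hv'$ gives
$$\pi(hv')\le\pi(hv')+\pi(-hv')\le2\pi(0)+Ch^2/\sigma^2\lesssim\rho^4.$$
By (8), the quantity $[v',\Phi_M(X+hv')-\Phi_M(X)]$ is nonnegative unless one of the two points is bad. It is always at least $-4C_0M$. Hence $[v',\Psi(hv')-\Psi(0)]\ge-C\rho^4$. By (10) and (11), $[v',Bv']\ge-C\rho^2\ge-\rho$, which is the second bound.

The vector $SBe_j$ is $r/M$ times an average of difference quotients of $F$. So $|SBe_j|\le3\sqrt K\,r|e_j|/M\lesssim|e_j|/\gamma$. The third bound follows from (9).

*Proof of (7).* For every $y'$ within $P$-distance $4Lr$ of $x$, inequalities (5) and (8) give $[u,\Phi_M(y')]\ge-CrM$. In particular $[u,z]\ge-Cr$. With the same $C$, the function
$$\chi(t)=[u,\Psi(t)]+Cr$$
is nonnegative for $|t|_P\le\sigma$. If $[u,z]\le\rho$, then $\chi(0)\le2\rho$. Evaluating $\chi$ at $\pm\sigma\sqrt\rho\,v'$ and using (10), we find
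$$0\le2\rho-\sigma\sqrt\rho\,|D\chi(0)v'|+C\rho.$$
Therefore $|[u,B_0v']|=r|D\chi(0)v'|\lesssim\sqrt\rho$, and (11) completes the proof. ∎

### 4.2 One step toward the fixed point

**Procedure Step$(c)$.** Let $\mathcal X=\{x:|x-c|\le\rho\}$. Maintain a list of pairs $(A_i,x_i)$, initially empty. Repeat the following round at most $T$ times.

1. Form the frame $(P,S)$ of the $A_i$. Compute the minimizer $m$ of
$$\mathcal E(x)=|x-c|^2+\omega\sum_i|x-x_i|^2_{P_{A_i}}.$$
2. Define a vector field $V$ on $\mathcal X$ by the first rule that applies.
   - If $|x-c|>\rho/2$, call $x$ a *rim* point and set $V(x)=x-c$.
   - If $|x-m|_P>20C_0$, call $x$ *remote* and set $V(x)=S(x-m)/|x-m|_P^2$.
   - Otherwise run Probe$(x)$ and set $V(x)=Sz$.

   Values are computed on demand and stored for the rest of the round.
3. Apply Theorem 2.3 to $g=\mathrm{id}-sV$, with $s=\rho2^{-L-1}$ and $\eta=s\rho^{10}$. Let $\mu$ be the output. Let $\alpha$ and $\beta$ be its masses on rim points and steep points, respectively.
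4. If $\alpha\ge\sqrt\rho\,\beta$, return the mean of $\mu$ conditioned on the rim.
5. Otherwise let $x$ be a steep point of greatest mass, with matrix $B$. Append the pair $(S(I+\rho^{-1/4}B),\,x)$ to the list.

As a safeguard, the procedure returns $c$ if an operation is undefined, a probe exceeds $L$ attempts, some $|V(x)|$ exceeds $2^L$, or the rounds run out. So it always takes polynomial time and returns a point of $\mathcal X$.

**Proposition 4.2.** *Suppose that $\frac14\le\|c-x^*\|\le1$. Except with probability $\mathrm{poly}(1/\rho)\,e^{-1/\rho}$, the output $c'$ of Step$(c)$ satisfies*
$$Q(c'-x^*)\le Q(c-x^*)-\rho^2/20.$$

*Proof.* We maintain the following invariant.

> Every $A_i$ is admissible and satisfies $\omega|x_i-x^*|^2_{P_{A_i}}\le1/T$. Some $b\in\mathcal X$ satisfies $|b-x^*|_P\le22C_0$.

It holds initially with $b=c$. Consider a round in which it holds.

The quadratic part of $\mathcal E$ is $P$, so $|m-x^*|_P^2\le\mathcal E(x^*)\le2$. Every $x\in\mathcal X$ has $1/(8\sqrt K)\le|x-x^*|\le3/2$. Thus Lemma 4.1 applies to all probed points, and by a union bound we may assume its conclusions. By (3), $|V|\le2^L$, so $g$ maps $\mathcal X$ into itself.

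*The test polynomial.* Let $\Gamma$ be the Taylor polynomial of degree four of $G(\cdot-x^*)$ at $b$. Its coefficients are $\lesssim1$. On $\mathcal X$, its derivative is within $C\rho$ of $\nabla^2Q(b-x^*)\succeq I$, so $\Gamma$ is monotone. Writing $\ell(x)=\langle\Gamma(x),V(x)\rangle$, Theorem 2.3 gives
$$\mathbb E_\mu\,\ell\le\rho^{10}.\tag{12}$$
Regularity gives $|\Gamma(x)-G(x-x^*)|\lesssim\rho^5$ on $\mathcal X$. Since $b-x^*$ is tame, (5) also gives
$$|\langle\Gamma(x),Sy\rangle-[x-x^*,y]|\lesssim\rho^4|x-b|_P|y|_P.\tag{13}$$

We now bound $\ell$ on each kind of point. Let $\delta(x)=Q(x-x^*)-Q(c-x^*)$, and note that $\delta(x)\ge-K\rho$ on $\mathcal X$.

- *Rim.* Strong convexity gives $\langle G(x-x^*),x-c\rangle\ge\delta(x)+\rho^2/8$. So $\ell(x)\ge\delta(x)+\rho^2/10$.
- *Remote.* Let $t=|x-m|_P>20C_0$. By Lemma 3.3, $[x-x^*,x-m]\ge\frac12(t-2)^2-2C_0(t+2)\ge t^2/4$. Since $|x-b|_P\le3t$, estimate (13) gives $\ell(x)\ge1/5$.
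- *Flat.* By Lemma 4.1 and (13), $\ell(x)\ge\rho^3/C-C\rho^4\ge\rho^4$.
- *Steep.* Here $|\ell(x)-[x-x^*,z]|\lesssim\rho^4$, and so $\ell(x)\ge-C\rho^3$.

In particular $\ell\ge-1$ everywhere, and (12) gives $(1-\alpha-\beta)\rho^4\le\rho^{10}+\alpha+\beta$. Hence $\alpha+\beta\ge\rho^5$. Dropping the remote and flat points from (12), we obtain
$$\sum_{x\text{ rim}}\mu(x)\left(\delta(x)+\frac{\rho^2}{10}\right)+\sum_{x\text{ steep}}\mu(x)\,\ell(x)\le\rho^5(\alpha+\beta).\tag{14}$$

*Case $\alpha\ge\sqrt\rho\,\beta$.* Then $\alpha>0$ and $\alpha+\beta\le2\alpha/\sqrt\rho$. Dividing (14) by $\alpha$,
$$\mathbb E_\mu[\delta\mid\text{rim}]\le-\rho^2/10+C\rho^{5/2}\le-\rho^2/20.$$
Since $\delta$ is convex, the returned point is as claimed.

*Case $\alpha<\sqrt\rho\,\beta$.* The first sum in (14) is at least $-K\rho^{3/2}\beta$, so the second is at most $C\rho^{3/2}\beta$. All steep points have $\ell\ge-C\rho^3$, and the chosen point $x$ has mass $\Omega(\beta/d^5)$. It follows that $\ell(x)\le C\rho^{3/2}$, and hence $[x-x^*,z]\le\rho$.

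By Lemma 4.1, Lemma 3.6 applies with $u=x-x^*$. The invariant is therefore preserved, with $b=x$, and $\det P$ more than doubles.

By (3), every frame has $1\le\det P\le2^T$. So the second case cannot occur $T$ times, and the procedure ends in the first case. ∎

### 4.3 Main result

**Theorem 4.3.** *There is a randomized algorithm with the following guarantee. It is given $K\ge1$, $R\ge\epsilon>0$, and an oracle for $f:\mathbb R^d\to\mathbb R^d$. If $f$ is nonexpansive under some $K$-regular norm and has a fixed point of norm at most $R$, then with probability at least $2/3$ it outputs $x$ with $\|x-f(x)\|\le\epsilon$. Its running time is $\mathrm{poly}(d,K,\log(R/\epsilon))$.*

*Proof.* Take $F$ from Fact 2.2. Suppose first that $\|c-x^*\|\le1$, and repeat $c\gets\mathrm{Step}(c)$ a total of $\lceil10/\rho^2\rceil$ times.

Whenever $\|c-x^*\|\ge1/4$, Proposition 4.2 decreases $Q(c-x^*)$ by at least $\rho^2/20$. This quantity starts at most $1/2$, so the distance falls below $1/4$ at some time. From such a point, one step reaches distance at most $1/4+\sqrt K\rho\le1/2$. From a distance in $[1/4,1/2]$, a step decreases the distance. So the final distance is at most $1/2$. The algorithm never needs to know which regime it is in.

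For any $R'>0$, the map $x\mapsto F(R'x)/R'$ also satisfies (2). We can therefore halve any known bound on $\|c-x^*\|$. Starting from $c=0$ and the bound $2R$, we reach distance $\epsilon/4$ after $\lceil\log_2(8R/\epsilon)\rceil\le L$ halvings.

The running time is $\mathrm{poly}(1/\rho)=\mathrm{poly}(d,K,\log(R/\epsilon))$. The failure probability is at most $\mathrm{poly}(1/\rho)\,e^{-1/\rho}\le1/3$. ∎

## 5 Examples and generalizations

### 5.1 Regular norms

**Proposition 5.1.** *Let $\nu$ be a norm with $|x|\le\nu(x)\le\kappa|x|$.*

1. *If $\nu^p$ is a polynomial for an even integer $p$, then $(|x|^2+\nu(x)^2)^{1/2}$ is $\mathrm{poly}(p,\kappa)$-regular. So is $\nu$ itself if $\frac12\nu^2$ is $1$-strongly convex.*
2. *For every $\alpha\in(0,1)$, the norm $\nu$ is within a factor $1+\alpha$ of a multiple of a $\mathrm{poly}(d,\kappa,1/\alpha)$-regular norm.*

The proof is in Appendix A. Part 1 applies, for instance, when $\nu$ is a suitably scaled Schatten $p$-norm. It also applies when $\nu(x)=\|Ax\|_p$ for an unknown matrix $A$ with any number of rows, subject to the stated bounds on $\nu$. In part 2, John's theorem allows $\kappa=\sqrt d$ in a suitable basis.

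**Remark 5.2.** Distinct regular norms define distinct classes of maps, so Theorem 4.3 does not reduce to the Euclidean case by a change of norm. Consider $f(x)=x\max\{0,1-1/\|x\|\}$. Outside the unit ball, its derivative is a convex combination of $I$ and the norm-one projection $vG(v)^\top$, where $v=x/\|x\|$. So $f$ is nonexpansive.

If $f$ is also nonexpansive under a norm $\nu$, then so are all these projections. This means that $\nu(v+w)\ge\nu(v)$ whenever $w$ is tangent to the unit sphere at $v$. Hence $\nu$ is constant on that sphere, and is a multiple of $\|\cdot\|$.

### 5.2 Strict contractions and contracting flows

If $f$ has contraction factor $1-\theta$, then $\|x-f(x)\|\le\theta\epsilon$ places $x$ within $\epsilon$ of the fixed point. So the fixed point itself can be approximated with polynomial dependence on $\log(1/\theta)$.

Section 4 uses only (2), which is a statement about vector fields. Consider a flow $\dot x=-F(x)$ that contracts distances at rate $\theta$ in an unknown $K$-regular norm, where $F$ is $\ell_0$-Lipschitz in the Euclidean norm. Then $F/(\ell_0+\theta)$ satisfies (2) with $\gamma=\theta/(\ell_0+\theta)$. An equilibrium of norm at most $R$ can therefore be located to distance $\epsilon$ in randomized time $\mathrm{poly}(d,K,\log(R/\epsilon),\log(1+\ell_0/\theta))$.

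## 6 Discussion and future directions

For analytic, positively curved norms, high-accuracy fixed points can be found efficiently with no knowledge of the norm beyond $K$. The case of an arbitrary norm is not resolved here. We indicate where each assumption enters.

**Approximating the norm.** Proposition 5.1 does not give a polynomial algorithm for all norms. To keep a $(1-\theta)$-contraction nonexpansive, one needs $\alpha=O(\theta)$, and then $K$ is polynomial in $1/\theta$.

**Curvature.** Lemma 3.1 uses quadratic lower bounds for both $Q$ and $Q^*$. With other exponents, the upper and lower bounds in Lemma 3.3 no longer match. This is why we do not cover the Schatten $p$-norms without the added Euclidean term.

**Analyticity.** This is used only in Lemma 3.4, to turn a bound of $2^L$ on derivatives into a bound polynomial in $L$. A fixed number of derivatives would not suffice for that argument.

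Other natural questions are whether the algorithm can be derandomized, and whether it extends to maps defined only on a convex body.

## References

- [A+26] I. Anagnostides et al. On the complexity of correlated equilibria beyond normal-form games. 2026.
- [AFSZ26] I. Anagnostides, G. Farina, T. Sandholm, B. H. Zhang. A polynomial-time algorithm for variational inequalities under the Minty condition. 2026.
- [Ban22] S. Banach. Sur les opérations dans les ensembles abstraits et leur application aux équations intégrales. *Fund. Math.*, 1922.
- [Ban38] S. Banach. Über homogene Polynome in $(L^2)$. *Studia Math.*, 1938.
- [Bar03] A. Barvinok. Approximating a norm by a polynomial. *Geometric Aspects of Functional Analysis*, 2003.
- [CLY25] X. Chen, Y. Li, M. Yannakakis. Computing a fixed point of contraction maps in polynomial queries. *J. ACM*, 2025.
- [DFZ26] C. Daskalakis, G. Farina, B. H. Zhang. Polynomial-time computation of $\ell_p$-contraction fixed points for even $p$. arXiv:2607.23863.
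- [DTZ18] C. Daskalakis, C. Tzamos, M. Zampetakis. A converse to Banach's fixed point theorem and its CLS-completeness. *STOC*, 2018.
- [Fea26] J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217.
- [FK26] C. Fan, J. Kim. Polynomial-time fixed-point computation in every fixed $\ell_p$ norm. arXiv:2612.20066.
- [FP24] G. Farina, C. Pipis. Polynomial-time computation of exact $\Phi$-equilibria in polyhedral games. *NeurIPS*, 2024.
- [Hal67] B. Halpern. Fixed points of nonexpanding maps. *Bull. AMS*, 1967.
- [HLSW25] S. Haslebacher, J. Lill, P. Schnider, S. Weber. Query-efficient fixpoints of $\ell_p$-contractions. *FOCS*, 2025.
- [Kat61] T. Kato. Fractional powers of dissipative operators. *J. Math. Soc. Japan*, 1961.
- [Kor76] G. M. Korpelevich. The extragradient method for finding saddle points and other problems. *Ekonomika i Mat. Metody*, 1976.
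- [McI86] A. McIntosh. Operators which have an $H_\infty$ functional calculus. *Proc. Centre Math. Anal. ANU*, 1986.
- [Ope26] OpenAI. Strongly polynomial linear programming. Preprint, November 2026.
- [PR08] C. H. Papadimitriou, T. Roughgarden. Computing correlated equilibria in multi-player games. *J. ACM*, 2008.
- [SF26] A. Soleymani, G. Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122.
- [SS17] S. Sabach, S. Shtern. A first order method for solving convex bilevel optimization problems. *SIAM J. Optim.*, 2017.
- [STW93] K. Sikorski, C. W. Tsay, H. Woźniakowski. An ellipsoid algorithm for the computation of fixed points. *J. Complexity*, 1993.

## A Omitted details from Section 5

*Proof of Proposition 5.1.* For part 1, fix $v,w$ with $\nu(v)=\nu(w)=1$. The polynomial $\psi(t)=\nu(v+tw)^p$ has $\psi(0)=1$ and is bounded by $e$ on $[-1/p,1/p]$. By (B), its $j$th coefficient is at most $e^2p^{2j}$ in absolute value. So $|\psi-1|\le1/2$ on the complex disc of radius $1/(20p^2)$.

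On that disc, $\frac12\psi^{2/p}$ is holomorphic and bounded by $1$. Cauchy's estimate and homogeneity now give, for Euclidean unit vectors $v,w$ and $k\ge2$,
$$\big|D^k(\tfrac12\nu^2)(v)[w,\dots,w]\big|\le k!\,(20p^2\kappa)^k\le(k-1)!\,(40p^2\kappa)^{2(k-1)}.$$
A symmetric multilinear form on Euclidean space attains its operator norm on the diagonal [Ban38]. The derivative bounds of Definition 2.1 therefore hold with $K=1+(40p^2\kappa)^2$, with or without the added term $\frac12|x|^2$. That term supplies strong convexity when it is not assumed.

For part 2, we approximate $\nu$ by the root of a polynomial, in the spirit of [Bar03]. Let $\mathcal B$ be the dual unit ball of $\nu$. For even $p$, set
$$\nu_p(x)=\big(\mathbb E_{\phi\sim\mathcal B}\langle\phi,x\rangle^p\big)^{1/p}\le\nu(x),$$
where $\phi$ is uniform on $\mathcal B$. Let $\delta=\alpha/20$, and choose $\phi_0\in\mathcal B$ with $\langle\phi_0,x\rangle=\nu(x)$. The set $(1-\delta)\phi_0+\delta\mathcal B$ occupies a fraction $\delta^d$ of $\mathcal B$, and on it $\langle\phi,x\rangle\ge(1-2\delta)\nu(x)$. Hence $\nu_p\ge(1-3\delta)\nu$ once $p\ge(d/\delta)\ln(1/\delta)$.

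Apply part 1 to $\nu_p/\delta$. The resulting regular norm, multiplied by $\delta$, lies between $(1-3\delta)\nu$ and $(1+\delta)\nu$. ∎
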